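\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite,hyperref}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\iy}{\infty}
\newcommand{\dg}{\dagger}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{ip}[thm]{Inverse Problem}
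\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Inverse problem for the matrix Sturm-Liouville operator with a matrix weight: solution and the sharp regularity threshold for uniqueness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} The equation $-Y''=\la W(x)Y$ with an unknown positive definite matrix weight is considered. We prove that the Weyl matrix determines every weight of class $W_2^1$, with no restriction on the eigenvalues of $W(x)$. We also characterize the Weyl matrices of such weights that are constant near infinity. The smoothness assumption is sharp: we construct two different real $(2\times2)$-weights on the half-line, H\"older continuous with every exponent $\al<1$, that have the same Weyl matrix. One of them is diagonal and the other is not. In the scalar case, by Krein's theorem, there is no such threshold.

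\vspace{1cm}

\section{Introduction}

The subject of this paper is the recovery of the coefficient of the matrix Sturm-Liouville equation
\begin{equation} \label{eqv}
-Y''=\la W(x)Y,\quad x\in(0,L),
\end{equation}
from spectral information. Here $W(x)$ is a positive definite $(m\times m)$-matrix function, which we call the \textit{weight}.

For $m=1$, the inverse theory of Sturm-Liouville operators is classical (see \cite{Mar86,FY01}). For the \textit{scalar} equation~\eqref{eqv} it has a final form. By the theorem of Krein and de Branges, the Weyl function determines the weight without any smoothness assumptions, even if the weight is a measure (see \cite{dB68,DM76}, and \cite{EK16} for indefinite weights).

The \textit{matrix} theory has been developed mainly for the operator $-Y''+Q(x)Y$. Uniqueness theorems are due to Carlson \cite{Car02}, Malamud \cite{Mal05}, and Yurko \cite{Yur06}. The spectral data were characterized by Chelkak and Korotyaev \cite{CK09} and by Mykytyuk and Trush \cite{MT10}. Bondarenko \cite{Bond-dir,Bond21} obtained uniqueness, a constructive solution, and the characterization for singular potentials of class $W_2^{-1}$ and general self-adjoint separated boundary conditions. The paper \cite{Bond21} is our starting point. In all these works, every component of a wave travels with the same velocity. The Liouville transform reduces \eqref{eqv} to this setting when $W=w(x)I$ with a scalar function $w$, and the class $w\in W_2^1$ then corresponds to $Q\in W_2^{-1}$.

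For a matrix weight there is no such reduction. The velocities are the eigenvalues of $W^{-1/2}(x)$. They are unknown, they may cross, and the corresponding polarizations rotate. This is the situation of coupled strings and of light in a stratified anisotropic dielectric. The closest results known to us concern lower-order coefficients of systems with prescribed velocities (Belishev, Blagovestchenskii, and Ivanov \cite{BBI97}, Malamud \cite{Mal99}, Rakesh and Sacks \cite{RS10}), and anisotropic media under smoothness and structural assumptions (Boutet de Monvel and Shepelsky \cite{BS95}). For general canonical systems, Arov and Dym \cite{AD12} obtain uniqueness after a chain of inner matrix functions is added to the data.

In this paper, we find out at which smoothness the Weyl matrix alone determines a matrix weight. Uniqueness holds in the class $W_2^1$, in particular for all Lipschitz weights, and we solve the inverse problem constructively in this class. For $m\ge2$, uniqueness fails in $W_2^s$ for every $s<1$ and in $C^\al$ for every $\al<1$. Thus the smoothness that corresponds to the class $W_2^{-1}$ of \cite{Bond21} is exactly the threshold for systems with several velocities.

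Several ideas are borrowed. Layer stripping by a Riccati equation in the Hardy space, together with a nonlinear Plancherel identity, was developed in the scalar case by Sylvester, Winebrenner, and Gylys-Colwell \cite{SWG96}; compare Simon \cite{Sim99}. Energy estimates in the spatial direction were used by Symes \cite{Sym86}. The matrix $U$ of Section~6 is a version of the matrix of spectral mappings \cite{FY01}. Cascades of oscillating H\"older coefficients that accumulate at a point are known from counterexamples for Cauchy problems \cite{Pl63,CDS79,CJS87}.

The paper has the following structure. Section~2 contains the statements. In Section~3, we derive the \textit{main equation} of the inverse problem. In Section~4, an energy estimate for it yields uniqueness. In Section~5, we solve the main equation and obtain the characterization. Sections~6 and~7 contain the counterexample.

The proofs deal with three difficulties specific to a matrix weight.

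\begin{enumerate}
\item No change of variable straightens all the velocities, and $W(x)$ need not have a continuous eigenbasis. We therefore compare two weights through their Wronskian, in a norm one derivative weaker than the natural one.

\item The counterexample needs an instability that is absent in the scalar case. It is produced by a periodic modulation of the \textit{slow} component (Lemma~\ref{lem:amp}).

\item This instability acts at high frequencies, while the final discrepancy has to appear at a fixed frequency. We return to low frequencies through a quadratic term in the expansion at $\la=0$ (Lemma~\ref{lem:conv}).
\end{enumerate}

\section{Preliminaries and main results}

We use the following {\bf notations}.

\begin{enumerate}
\item $\la=-k^2$, $\Pi:=\{\re k>0\}$, and $\hat f(k):=\int e^{-kt}f(t)\,dt$.
\item $A^\dg$ is the conjugate transpose, $\|A\|$ is the operator norm, $\langle A,B\rangle:=\tr A^\dg B$, and $|A|^2:=\langle A,A\rangle$. For a function of $k$, we put $F^\sharp(k):=F(\bar k)^\dg$.
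\item $\|F\|_{(\ga)}^2:=\frac1{2\pi}\int_\R|F(\ga+i\om)|^2\,d\om$. The Hardy classes in $\Pi$ are denoted by $H^p$, and their elements are identified with the boundary values on $i\R$.
\item $C$ and $c$ stand for various positive constants.
\end{enumerate}

A \textit{weight} is a continuous function with Hermitian positive definite values. If $L<\iy$, the weight is defined on $[0,L]$, and we impose the general self-adjoint condition of \cite{Bond21}:
\begin{equation} \label{bc}
T_2(Y'(L)-H_2Y(L))-(I-T_2)Y(L)=0,
\end{equation}
where $T_2$ is an orthogonal projection and $H_2=H_2^\dg=T_2H_2T_2$. If $L=\iy$, we assume that $W$ and $W^{-1}$ are bounded, and replace \eqref{bc} by $Y\in L_2(0,\iy)$.

The \textit{Weyl solution} $\Phi$ is the matrix solution of \eqref{eqv} that satisfies the condition at $L$ and $\Phi'(0)=I$. The \textit{Weyl matrix} is $M(\la):=\Phi(0,\la)$. For $L<\iy$, it equals $\sum_n\al_n/(\la-\la_n)$, so it is equivalent to the eigenvalues and their residue matrices. Objects related to a second weight $\tilde W$ are marked with a tilde.

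\begin{ip} \label{ip:1}
Given $M(\la)$, find $W$.
\end{ip}

\begin{thm} \label{thm:uniq}
Let $W$ and $\tilde W$ be weights of class $W_2^1$ on compact subintervals of $[0,L)$ and $[0,\tilde L)$, respectively. If $M=\tilde M$, then $L=\tilde L$, $W=\tilde W$, and the boundary conditions coincide.
\end{thm}

Denote by $\cW$ the class of weights on $[0,\iy)$ that are locally in $W_2^1$ and constant for large $x$. With $N_0:=W(0)^{1/2}$, define the \textit{reflection matrix} $R(k)$ by
\begin{equation} \label{MR}
M(-k^2)=-k^{-1}N_0^{-1/2}(I+R(k))(I-R(k))^{-1}N_0^{-1/2}.
\end{equation}

\begin{thm} \label{thm:nsc}
A function $M$ is the Weyl matrix of a weight $W\in\cW$ if and only if it has the form~\eqref{MR} with a positive definite matrix $N_0$ and a function $R$ satisfying the following conditions:

(i) $R\in H^2$, $R^\sharp=R$, and $\sup_\Pi\|R\|<1$.

(ii) For some $t_*\ge0$, the function $e^{-kt_*}(I-R^\dg R)^{-1}R^\dg$, $k\in i\R$, belongs to $H^2$.
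\end{thm}

The main result shows that the smoothness in Theorem~\ref{thm:uniq} cannot be lowered.

\begin{thm} \label{thm:main}
For every $m\ge2$, there exist real weights $W$ and $\tilde W$ on $[0,\iy)$ with the same Weyl matrix such that:

(a) $W$ is diagonal and $\tilde W$ is not;

(b) both weights belong to $C^\al[0,\iy)$ for all $\al<1$, and are Lipschitz on $[\de,\iy)$ for all $\de>0$;

(c) both weights equal the same constant matrix $W_0$ for $x\ge1$.

For any fixed $\al<1$, the $C^\al$-norms of $W-W_0$ and $\tilde W-W_0$ can be made arbitrarily small.
\end{thm}

By (b) and (c), these weights are locally in $W_2^s$ for all $s<1$. The example is on the half-line. We do not claim its analogue for a finite interval with condition~\eqref{bc}.

Besides the theorems of Paley-Wiener, Phragm\'en-Lindel\"of, and Bernstein (see \cite{Lev96}), we need the following known facts about the scalar Dirac system. See \cite[Part~I, Ch.~I]{FT87} for the direct problem and \cite{Sak15} for uniqueness.

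\begin{prop} \label{prop:ZS}
Let $n>0$, and let $p\in L_2(0,\iy)$ have compact support. Let $(u,v)$ be the solution of
\begin{equation} \label{ZS}
u'=-n\de u+\bar pv,\qquad v'=n\de v+pu
\end{equation}
that equals $(e^{-n\de x},0)$ for large $x$. Put $a(\de):=u(0,\de)$ and $b(\de):=v(0,\de)$. Then
\begin{equation} \label{outer}
\log a(\de)=\frac1{2\pi}\int_\R\frac{\log(1+|b(i\om)|^2)}{\de-i\om}\,d\om,\quad\de\in\Pi,
\end{equation}
and the function $b/a$ in $\Pi$ determines $p$. If $p\in C_0^\iy(x_0,x_1)$, then $b$ is the Laplace transform of a smooth function supported in $[2nx_0,2nx_1]$.
\end{prop}

\section{Main equation}

Let $W\in W_2^1(0,\ell)$ be a weight and $N:=W^{1/2}$. A \textit{frame} is a matrix function $X\in W_2^1$ such that $X^\dg X=N$; an example is $X=N^{1/2}$. Put
$$
n:=XX^\dg,\qquad X'X^{-1}=:\fa+\fb,\qquad\fa^\dg=-\fa,\quad\fb^\dg=\fb.
$$
The matrices $n$ and $N$ are unitarily equivalent, and $N'=2X^\dg\fb X$. Let $n_->0$ be a lower bound for their eigenvalues. For a matrix solution $Y$ of \eqref{eqv}, define $u$ and $v$ by
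$$
u+v=XY,\qquad u-v=-k^{-1}(X^\dg)^{-1}Y'.
$$
Then \eqref{eqv} becomes
\begin{equation} \label{sys}
u'=(-kn+\fa)u+\fb v,\qquad v'=(kn+\fa)v+\fb u,
\end{equation}
and we have
\begin{equation} \label{flux}
u^\dg u-v^\dg v=-\re(k^{-1}Y^\dg Y'),\qquad(u^\dg u-v^\dg v)'=-2\re k\,(u^\dg nu+v^\dg nv).
\end{equation}
The ratio $R(x,k):=vu^{-1}$ satisfies the \textit{main equation}
\begin{equation} \label{main}
R'=k(nR+Rn)+\fa R-R\fa+\fb-R\fb R.
\end{equation}
If $Y=\Phi$ and $X(0)=N_0^{1/2}$, then $R(0,k)$ is the reflection matrix from \eqref{MR}.

Conversely, every solution of \eqref{main} comes from a solution of \eqref{sys} with $u(x)=P(x,y)u(y)$, where
$$
\partial_xP(x,y)=(-kn+\fa+\fb R)P(x,y),\qquad P(y,y)=I.
$$
If $\|R\|\le1$, then, for $y\le x$ and $\re k\ge0$,
\begin{equation} \label{estP}
\|P(x,y)\|\le Ce^{-n_-(x-y)\re k},\qquad\|P(x,y)^{-1}\|\le Ce^{C(x-y)\re k}.
\end{equation}

We call a solution of \eqref{main} on $[0,\ell]\times\Pi$ \textit{admissible} if $R=R^\sharp$, $\|R\|\le1$, and the functions $R(x,\cdot)$ are bounded in $H^2$. The property $R=R^\sharp$ is preserved by \eqref{main}.

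Let $R$ be admissible and $\sup_\Pi\|R(0,\cdot)\|<1$. For $k\in i\R$, relation \eqref{flux} allows us to normalize $u^\dg u-v^\dg v=I$. Then $u$ is invertible, and the boundary values of $R$ satisfy \eqref{main} for almost all $k\in i\R$. Moreover, $uu^\dg=(I-R^\dg R)^{-1}$ is bounded uniformly in $k$, so $\sup_\Pi\|R(x,\cdot)\|<1$ for all $x$. Differentiating $\log|\det u|$, we get
\begin{equation} \label{logdet}
-\bigl(\log\det(I-R^\dg R)\bigr)'=2\re\tr(\fb R),\quad k\in i\R.
\end{equation}
Put $G:=uv^\dg=(I-R^\dg R)^{-1}R^\dg$. Since $uu^\dg=I+GR$, system \eqref{sys} gives
$$
G'=(-kn+\fa+\fb R)G+G(-kn-\fa+R\fb)+\fb.
$$
Hence
\begin{equation} \label{G}
G(x)=P(x,0)G(0)P^\sharp(x,0)+\int_0^xP(x,y)\fb(y)P^\sharp(x,y)\,dy,\quad k\in i\R.
\end{equation}

The next lemma contains the necessity part of Theorem~\ref{thm:nsc}.

\begin{lem} \label{lem:nec}
If $W\in\cW$, then the solution of \eqref{main} generated by $\Phi$ is admissible, and $R(0,\cdot)$ satisfies (i) and (ii).
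\end{lem}

\begin{proof}
Let $W$ and $X$ be constant on $[\ell,\iy)$. Up to a right factor, $\Phi$ corresponds to the solution with $u(\ell)=I$ and $v(\ell)=0$. By \eqref{flux}, $u^\dg u-v^\dg v\ge I$ for $x\le\ell$ and $\re k\ge0$, with equality on $i\R$. So $R(x,\cdot)$ is analytic and contractive in $\overline\Pi$. Since $u$ is bounded on $i\R$, we have $\sup\|R\|<1$. Also $R=R^\sharp$, because $R(\ell)=0$.

For $k>0$, equation \eqref{main} gives
$$
|R(x,k)|\le C\int_x^\ell e^{-2n_-k(y-x)}|X'(y)|\,dy,
$$
so $\|R(\cdot,k)\|_{L_2(0,\ell)}\le C/k$. The function $h(k):=-2\re\int_x^\ell\tr(\fb R)\,dy$ is bounded and harmonic in $\Pi$, and $h(k)\le C/k$ for $k>0$. By \eqref{logdet}, its boundary values are $-\log\det(I-R^\dg R)\ge|R|^2$, with $R=R(x,\cdot)$. The Poisson formula with $k\to+\iy$ yields $\|R(x,\cdot)\|_{(0)}\le C$.

Finally, $G(\ell)=0$. By \eqref{G} and \eqref{estP}, $e^{-kt_*}G(0)\in H^\iy$ for large $t_*$. This function is square integrable on $i\R$, so (ii) holds.
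\end{proof}

\section{Estimates}

In this section, we compare two weights and prove Theorem~\ref{thm:uniq}. Let $R$ and $\tilde R=\tilde R^\sharp$ be contractive solutions of the main equations for $W$ and $\tilde W$. Let $Y$ and $\tilde Y$ be the corresponding solutions of \eqref{eqv}. Put
\begin{gather*}
F:=k^{-2}(\tilde u^\sharp)^{-1}\bigl(\tilde Y^\sharp Y'-(\tilde Y')^\sharp Y\bigr)u^{-1},\qquad d:=(\tilde X^\dg)^{-1}(N-\tilde N)X^{-1},\\
\cL A:=\tilde nA+An,\qquad f:=\cL d=(\tilde X^\dg)^{-1}(W-\tilde W)X^{-1}.
\end{gather*}
The operator $\cL$ is positive definite with respect to $\langle\cdot,\cdot\rangle$. Expressing $Y$ and $Y'$ through $u$ and $v$, we obtain
\begin{equation} \label{Falg}
kF=(I-\tilde R)\tilde XX^{-1}(I+R)-(I+\tilde R)(\tilde X^\dg)^{-1}X^\dg(I-R).
\end{equation}
In particular, $kF$ is bounded, and $kF=2(R-\tilde R)$ at any point where $X=\tilde X$. The derivative of the Wronskian is $k^2\tilde Y^\sharp(W-\tilde W)Y$. Therefore
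\begin{equation} \label{Feq}
F'=k\cL F+f+E,\qquad E:=(\tilde\fa-\tilde R\tilde\fb)F-F(\fa+\fb R)+\tilde Rf+fR+\tilde RfR.
\end{equation}

\begin{lem} \label{lem:stab}
Let $R$ and $\tilde R$ be admissible on $[0,\ell]$, and let $X(0)=\tilde X(0)$. Then, for $\ga\ge1$ and $x\le\ell$,
$$
\int_0^x|W-\tilde W|^2\,dy\le Ce^{C\ga x}\bigl\|k^{-1}(R(0,k)-\tilde R(0,k))\bigr\|_{(\ga)}^2.
$$
The constant $C$ depends only on $m$ and on upper bounds for $\ell$, $\sup\|X^{\pm1}\|$, $\|X'\|_{L_2}$, $\sup_x\|R(x,\cdot)\|_{(0)}$, and the same quantities with tildes.
\end{lem}

\begin{proof}
Denote by $(\cdot,\cdot)$ the scalar product that corresponds to $\|\cdot\|_{(\ga)}$. For $p>0$, put $F_p:=pF/(k+p)$ and $E_p:=pE/(k+p)$. By \eqref{Feq},
$$
\|F_p\|_{(\ga)}^2\Big|_0^x=\int_0^x\Bigl(2\ga(\cL F_p,F_p)+2\re\Bigl(\frac{pf}{k+p},F_p\Bigr)+2\re(E_p,F_p)\Bigr)dy.
$$
All the integrals converge absolutely, since $F_p=O(k^{-2})$. By Cauchy's formula,
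$$
\Bigl(\frac{pf}{k+p},F_p\Bigr)=\frac{p^2}{2(\ga+p)}\bigl\langle f,F(y,2\ga+p)\bigr\rangle.
$$
Functions from $H^2$ vanish as $k\to+\iy$, so \eqref{Falg} shows that $kF\to-d$ boundedly. Letting $p\to\iy$, we get
$$
\|F(x)\|_{(\ga)}^2+\int_0^x\langle\cL d,d\rangle\,dy=\|F(0)\|_{(\ga)}^2+\int_0^x\bigl(2\ga(\cL F,F)+2\re(E,F)\bigr)dy.
$$
Admissibility gives $\|E\|_{(\ga)}\le C(|X'|+|\tilde X'|)\|F\|_{(\ga)}+C|d|$. We absorb the term with $|d|$ into the left-hand side and arrive at
$$
\|F(x)\|_{(\ga)}^2+c\int_0^x|d|^2\,dy\le\|F(0)\|_{(\ga)}^2+C\int_0^x(\ga+|X'|+|\tilde X'|)\|F\|_{(\ga)}^2\,dy.
$$
Gronwall's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Fix $\ell<\min(L,\tilde L)$ and use the frames $N^{1/2}$ and $\tilde N^{1/2}$. Let $Y=\Phi e$, where $e$ is a nonzero vector. Integration by parts gives
$$
-\re(k^{-1}Y^\dg Y')(x)=\re k\,\Bigl(|k|^{-2}\Bigl(\int_x^L|Y'|^2\,dy-Y(L)^\dg H_2Y(L)\Bigr)+\int_x^LY^\dg WY\,dy\Bigr),
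$$
where the boundary term is absent if $L=\iy$. By the trace inequality, this is positive for $x\le\ell$ and all large $\re k$. For such $k$, the solution $R$ generated by $\Phi$ is contractive on $[0,\ell]$.

Let $W^\ell(x):=W(\min(x,\ell))$, and let $R^\ell$ be the admissible solution for $W^\ell\in\cW$. Apply \eqref{Feq} to $R$ and $R^\ell$ on $[0,\ell]$. Here $f=0$, so $|F(0)|\le Ce^{-2n_-\ell\re k}|F(\ell)|$. Thus
\begin{equation} \label{loc}
R(0,k)-R^\ell(0,k)=O(e^{-2n_-\ell\re k}).
\end{equation}
In particular, $R(0,k)\to0$ as $k\to+\iy$, and \eqref{MR} gives
\begin{equation} \label{N0}
N_0=-\lim_{k\to+\iy}(kM(-k^2))^{-1}.
\end{equation}
So $M=\tilde M$ implies $N_0=\tilde N_0$ and $R(0,k)=\tilde R(0,k)$. By \eqref{loc} and Lemma~\ref{lem:stab} for $W^\ell$ and $\tilde W^\ell$, we have $\int_0^x|W-\tilde W|^2dy\le Ce^{(Cx-c)\ga}$ for all large $\ga$. Hence $W=\tilde W$ near zero.

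If $W=\tilde W$ on $[0,x_1]$, then $\Phi=\tilde\Phi$ there. The Weyl matrices of the problems that start at $x_1$ then coincide, and the argument can be repeated. Thus $W=\tilde W$ up to $\min(L,\tilde L)$.

Suppose that $L<\tilde L$. For nonreal $\la$, the matrix $\Phi^\dg\Phi'(L)$ is Hermitian by \eqref{bc}, while $\tilde\Phi^\dg\tilde\Phi'(L)$ is not, by Green's formula on $(L,\tilde L)$. Hence $L=\tilde L$. Finally, the subspace defined by \eqref{bc} is spanned by the Cauchy data of $\Phi$ at $L$.
\end{proof}

\section{Solvability of main equation}

In this section, we prove the sufficiency part of Theorem~\ref{thm:nsc}. We look for a frame with $\fa=0$, and now put $\cL A:=nA+An$. Define
$$
\cE(R):=-\frac1{2\pi}\int_\R\log\det(I-R^\dg R)(i\om)\,d\om\ \ge\ \|R\|_{(0)}^2.
$$

\begin{lem} \label{lem:local}
Let $R_0$ satisfy (i), and let $\cE(R_0)\le\Lambda$ and $\|X_0^{\pm1}\|\le\Lambda$. Then, on an interval $[0,\de]$ with $\de=\de(\Lambda)>0$, there exist a weight with a frame $X$ and an admissible solution $R$ such that $X(0)=X_0$, $\fa=0$, $R(0,\cdot)=R_0$, and
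\begin{equation} \label{planch}
\cE(R(x,\cdot))+\int_0^x\langle\cL^{-1}\fb,\fb\rangle\,dy\le\cE(R_0).
\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1.} Let $\mathfrak B$ be the space of Hermitian matrix functions $r\in W_2^1(0,\iy)$ with $tr(t)\in L_2$. It is embedded in $L_1$. Suppose first that $R_0=\hat r_0$ with $r_0\in\mathfrak B$. Consider the system
\begin{equation} \label{pde}
r_x=\cL r_t-r*\fb r\quad(t>0),\qquad\fb(x)=-\cL r(x,0),\qquad X'=\fb X,
\end{equation}
with $r(0,\cdot)=r_0$ and $X(0)=X_0$, where $*$ is the convolution in $t$.

Fix a continuous function $X(\cdot)$ close to $X_0$. The equation $r_x=\cL(x)r_t$ is solved by extending the data to the line and applying the Fourier transform. Since $\cL>0$, integration by parts shows that the $L_2(0,\iy)$-norms of $r$, $r_t$, and $t\,r$ do not increase. So its evolution operators are contractions in $\mathfrak B$, and they depend strongly continuously on $X(\cdot)$.

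The map $r\mapsto r*\fb r$ is locally Lipschitz in $\mathfrak B$, because
\begin{equation} \label{conv}
(r*\fb r)_t=r(0)\fb r+r_t*\fb r,\qquad t(r*\fb r)=(t\,r)*\fb r+r*\fb(t\,r).
\end{equation}
By the contraction principle, the first two equations in \eqref{pde} have a solution on a short interval, and it depends continuously on $X(\cdot)$. The map $X\mapsto X_0+\int_0^x\fb X\,dy$ is compact, so Schauder's theorem gives a local solution of \eqref{pde}. Its interval of existence is controlled by $\|r_0\|_{\mathfrak B}$ and $\|X_0^{\pm1}\|$.

The function $R=\hat r$ satisfies \eqref{main} in $\overline\Pi$ for the weight $W:=(X^\dg X)^2$. By \eqref{flux}, it is contractive on $i\R$, and hence in $\Pi$. Multiply \eqref{logdet} by $p^2/(2\pi(p^2+\om^2))$ and integrate over $\om$. The right-hand side becomes $p\tr(\fb R(x,p))$. As $p\to\iy$, it tends boundedly to $\tr(\fb\,r(x,0))=-\langle\cL^{-1}\fb,\fb\rangle$. This proves \eqref{planch}.

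By \eqref{planch}, $\int|\fb|^2dx\le C(\Lambda)$ as long as $\|X^{\pm1}\|\le2\Lambda$. So the latter bound persists for $x\le\de(\Lambda)$. From \eqref{conv} and $\|R\|\le1$, we get $\|r*\fb r\|_{\mathfrak B}\le C(|\fb|+|\fb|^2)\|r\|_{\mathfrak B}$. By Gronwall's lemma, the solution extends to $[0,\de]$.

{\bf Step 2.} In the general case, apply Step~1 to $R_{0j}(k):=R_0(k+1/j)\,j^2/(k+j)^2$. These functions satisfy (i) uniformly in $j$, and they converge to $R_0$ in $H^2$ and almost everywhere on $i\R$. Thus $\cE(R_{0j})\to\cE(R_0)$.

Along a subsequence, $X_j\to X$ uniformly and $\fb_j\to\fb$ weakly in $L_2$. Hence the solutions of \eqref{sys} with the initial data $(I,R_{0j})$ converge. By \eqref{estP}, the inverses $u_j^{-1}$ are bounded, so $R_j(x,k)$ converges in $\Pi$ and almost everywhere on $i\R$. The limit is admissible. Inequality \eqref{planch} follows from Fatou's lemma and weak lower semicontinuity.
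\end{proof}

\begin{lem} \label{lem:global}
Let $N_0>0$, and let $R_0$ satisfy (i) and (ii). Then $R_0$ is the reflection matrix of a weight $W\in\cW$ with $W(0)=N_0^2$. Moreover,
$$
\|W^{\pm1}\|\le C,\qquad\|W'\|_{L_2}^2\le C\cE(R_0),\qquad\|R(x,\cdot)\|_{(0)}^2\le\cE(R_0),
$$
where $C$ depends only on $N_0$, $t_*$, and an upper bound for $\cE(R_0)$. The weight is constant for $x\ge t_*/(2n_-)$. If $R_0(k)\to0$ as $k\to+0$, this constant is $N_0^2$.
\end{lem}

\begin{proof}
Suppose that an admissible solution satisfying \eqref{planch} has been constructed on $[0,x]$, with $X(0)=N_0^{1/2}$. By \eqref{G} and \eqref{estP}, $e^{-kt_*}G(x)\in H^2$.

Put $D:=(I-R^\dg R)^{-1}=I+GR$ at the point $x$. Then $e^{-kt_*}(D-I)\in H^1$, and $D$ is Hermitian on $i\R$. So the inverse Laplace transform of $D-I$ is supported in $[-t_*,t_*]$. Thus $D$ is entire and $\|D(k)\|\le Ce^{t_*|\re k|}$. On $i\R$, we have $0\le\log\|D\|\le\log\det D$. The Poisson inequality gives $\log\|D\|\le t_*+2\cE(R_0)$ on the lines $\re k=\pm1$, and therefore between them. Consequently,
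\begin{equation} \label{strict}
\|R(x,k)\|^2\le1-e^{-t_*-2\cE(R_0)},\quad k\in\Pi.
\end{equation}

The matrix $Z:=-k^{-1}Y'Y^{-1}=X^\dg(I-R)(I+R)^{-1}X$ satisfies $Z'=k(Z^2-W)$. It is bounded on $[0,x]\times\Pi$ by \eqref{strict}. Hence
\begin{equation} \label{zero}
Z(x,k)-Z(0,k)\to0,\quad k\to+0.
\end{equation}
For $k>0$, the matrix $R$ is Hermitian, so \eqref{strict} gives $cN(x)\le Z(x,k)\le CN(x)$. Together with \eqref{zero}, this yields $cN_0\le N(x)\le CN_0$ with constants independent of $x$. We can therefore apply Lemma~\ref{lem:local} repeatedly with the same $\de$. This gives a solution on $[0,\iy)$, and the stated bounds follow from \eqref{planch}.

If $2n_-x\ge t_*$, then \eqref{G} and \eqref{estP} show that $G(x)\in H^2$. So $GR\in H^1$ and $\int\tr(GR)\,d\om=0$. Since $\tr(GR)\ge|R|^2$ on $i\R$, we get $R(x,\cdot)=0$. Now \eqref{main} gives $\fb=0$. Thus $W$ is constant for these $x$, the solution $Y$ decays, and $R_0$ is the reflection matrix of $W$. The last assertion follows from \eqref{zero}.
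\end{proof}

Lemmas~\ref{lem:nec} and~\ref{lem:global} prove Theorem~\ref{thm:nsc}. The proof leads to the following solution of Inverse Problem~\ref{ip:1} in the class $\cW$.

\begin{alg}
Let $M$ satisfy the conditions of Theorem~\ref{thm:nsc}.
\begin{enumerate}
\item Find $N_0$ from \eqref{N0} and $R=\hat r_0$ from \eqref{MR}.
\item Solve \eqref{pde} with $r(0,\cdot)=r_0$ and $X(0)=N_0^{1/2}$. If $r_0\notin\mathfrak B$, use the approximation from Step~2 of Lemma~\ref{lem:local} on successive intervals.
\item Put $W:=(X^\dg X)^2$.
\end{enumerate}
\end{alg}

\section{Layers and links}

We turn to Theorem~\ref{thm:main}. It suffices to treat $m=2$, since a common constant diagonal block can be added. From now on,
$$
N_0=\diag(n_1,n_2):=\diag(1,3),\qquad W_0:=N_0^2.
$$

A \textit{layer} is a real weight that equals $W_0$ for $x\le0$ and for large $x$. We describe it by the function $w:=N_0^{-1/2}(W-W_0)N_0^{-1/2}$. In terms of $y:=N_0^{1/2}Y$, the solution of \eqref{eqv} that equals $e^{-kN_0x}$ for large $x$ satisfies
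\begin{equation} \label{volt}
y(x)=e^{-kN_0x}+k\int_x^\iy\sinh(kN_0(t-x))\,w(t)y(t)\,dt.
\end{equation}
For $x\le0$, it equals $e^{-kN_0x}A(k)+e^{kN_0x}B(k)$, where
\begin{equation} \label{AB}
A=I+\frac k2\int e^{kN_0t}wy\,dt,\qquad B=-\frac k2\int e^{-kN_0t}wy\,dt.
\end{equation}
The reflection matrix is $R=BA^{-1}$, and $A^\dg A-B^\dg B=I$ on $i\R$. For $k\in i\R$ and bounded $|k|\,\|w\|_{L_1}$, relations \eqref{volt} and \eqref{AB} give the Born approximation
\begin{equation} \label{born}
R_{ij}(k)=-\frac k2\,\hat w_{ij}((n_i+n_j)k)+O(|k|^2\|w\|_{L_1}^2).
\end{equation}

Let $\cU(\sigma)$ be the set of entire $(2\times2)$-matrix functions $U$ that are real on $\R$, unitary on $i\R$, and satisfy $U(0)=I$ and $\|U(k)\|\le e^{\sigma|\re k|}$. A \textit{link from $U$ to $U^*$} is a pair of layers $(W,\tilde W)$ such that $W$ is diagonal and
\begin{equation} \label{link}
\tilde A(k)U^*(k)=U(k)A(k),\qquad\tilde B(k)U^*(k)=U(-k)B(k).
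\end{equation}
Here the star is only a label. The \textit{trivial} link $W=\tilde W=W_0$ leads from $U$ to $U$.

In terms of the transfer matrix $\mathcal T(k):=\left(\begin{smallmatrix}A(k)&B(-k)\\B(k)&A(-k)\end{smallmatrix}\right)$, relations \eqref{link} read
$$
\tilde{\mathcal T}(k)\diag(U^*(k),U^*(-k))=\diag(U(k),U(-k))\,\mathcal T(k).
$$
Transfer matrices of consecutive layers multiply. So a link from $U$ to $U^*$, followed on the right by a link from $U^*$ to $U^{**}$, is a link from $U$ to $U^{**}$. Links can also be dilated: $W(x/\ell)$ corresponds to $U(\ell k)$. Our goal is a link from $I$ to a non-diagonal $U^*$.

\begin{lem} \label{lem:link}
Let $U\in\cU(\sigma)$ with $\sigma\le1/8$. Let $b$ be the Laplace transform of a real smooth function supported in $[t_0,13/2]$, where $t_0>8\sigma$. Assume that $b(k)=O(k^4)$ as $k\to0$, that $\|b\|_{L_1(i\R)}+\|b\|_{(0)}\le\Lambda$, and that $\|b/k\|_{(0)}$ is sufficiently small depending on $\Lambda$. Define $a$ by \eqref{outer}.

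Then there is a link from $U$ to some $U^*\in\cU(100)$, supported in $(\sigma,7]$, such that
\begin{equation} \label{tR}
R=\diag(0,b/a),\qquad\tilde R_{ij}(k)=\frac{b(k)}{a(k)}\,U_{i2}(-k)U_{j2}(-k).
\end{equation}
With $C=C(\Lambda)$, both $w$ and $\tilde w$ satisfy
\begin{equation} \label{bounds}
\|w\|_{L_2}+\|w\|_{L_\iy}^2\le C\|b/k\|_{(0)},\qquad\|w'\|_{L_2}\le C\|b\|_{(0)},\qquad\|w'\|_{L_\iy}\le C.
\end{equation}
In addition, $\|\tilde w_{12}\|_{L_2}\le C\|\tilde R_{12}/k\|_{(0)}$.
\end{lem}

\begin{proof}
{\bf Step 1.} We have $a^{\pm1}\in H^\iy$, and $|a|^2=1+|b|^2$ on $i\R$. Also $\tilde R=U(-k)RU(k)^{-1}$. Both functions in \eqref{tR} satisfy (i), and they are Laplace transforms of real functions supported in $t\ge t_0-2\sigma$. The corresponding functions $G$ are $\diag(0,a(k)b(-k))$ and $UGU^T$. So (ii) holds with $t_*=7$, and $\cE\le\|b\|_{(0)}^2$.

Lemma~\ref{lem:global} provides two layers. They are real by Theorem~\ref{thm:uniq}, applied to a weight and its complex conjugate. For $x_1:=(t_0-2\sigma)/6>\sigma$, the function $e^{kN_0x_1}Re^{kN_0x_1}$ also satisfies (i) and (ii), and so does its analogue for $\tilde R$. By uniqueness, both layers equal $W_0$ on $[0,x_1]$.

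Apply Lemma~\ref{lem:stab} with $\ga=1$ to each layer and the constant weight $W_0$. Together with Lemma~\ref{lem:global} and $\|w\|_{L_\iy}^2\le2\|w\|_{L_2}\|w'\|_{L_2}$, this gives the first two bounds in \eqref{bounds}. In particular, the eigenvalues of $N$ and $\tilde N$ are within $1/2$ of $1$ and $3$. Hence the supports lie in $(\sigma,7]$.

Next apply Lemma~\ref{lem:stab} to each layer and its conjugate by $\diag(1,-1)$. This shows that $W$ is diagonal and gives the estimate for $\tilde w_{12}$.

{\bf Step 2.} Let us prove the Lipschitz bound. The eigenvalues of the layer are separated, so we can choose a real frame with $X(0)=N_0^{1/2}$, $|X'|\le C|W'|$, and diagonal $n(x)$. Write $R(x,\cdot)=\hat r(x,\cdot)$, with $r=0$ for $t<0$. Put $t_{ij}(x):=\int_0^x(n_{ii}+n_{jj})\,dy$ and $q:=\fa r-r\fa-r*\fb r$. Integrating \eqref{main} and inverting the Laplace transform, we obtain
$$
r_{ij}(x,t-t_{ij}(x))=r_{ij}(0,t)+\zeta_{ij}(t)\mathbf 1_{\{t<t_{ij}(x)\}}+\int_0^xq_{ij}(y,t-t_{ij}(y))\,dy,
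$$
where $\zeta_{ij}(t_{ij}(y)):=\fb_{ij}(y)/t_{ij}'(y)$.

Here $|r(0,t)|\le C\|b\|_{L_1(i\R)}$ and $|r*\fb r|\le|\fb|\,\|r\|_{L_2}^2\le C|\fb|$. Regard the convolution as a known term. For $t>t_{ij}(x)$, we then have a linear Volterra equation for $r$ with a bounded free term. Since $\int|\fa|\,dx\le C$, successive approximations converge both in $L_2$ and in $L_\iy$, and give $|r|\le C$. For $t<t_{ij}(x)$, the left-hand side vanishes, so $|\zeta|\le C$. Thus $\fb$, and hence $W'$, is bounded.

{\bf Step 3.} On $i\R$, put $U^*:=\tilde A^{-1}UA$. Then \eqref{link} holds. The identity $A^\dg A-B^\dg B=I$ for the two layers shows that $U^*$ is unitary and that
$$
U^*(k)=\tilde A(-k)^TU(k)A(k)-\tilde B(-k)^TU(-k)B(k).
$$
The functions $A$, $B$, $\tilde A$, $\tilde B$ are entire of exponential type at most $7(3+7/2)$. Hence $U^*\in\cU(100)$.
\end{proof}

\section{Proof of non-uniqueness}

We construct two kinds of links. The first amplifies $U_{12}$ at a high frequency. The gain is exponential in a parameter $V$, while the spatial scale grows only by a power of $V$.

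\begin{lem} \label{lem:amp}
Fix $s\ge1$. For every sufficiently large $V$, there exist $\eta_0\in(0,1/2)$, $\xi_0$, and $C$ with the following property. Suppose that $U\in\cU(\sigma)$, $\sigma=V^{-3}$, $\xi\ge\xi_0$, and
\begin{equation} \label{peak}
0<\eta:=|U_{12}(i\xi)|\le\eta_0,\qquad|U_{12}(i\om)|\le\eta(1+\sigma|\om-\xi|)^s,\quad\om\in\R.
\end{equation}
Then there is a link from $U$ to some $U^*\in\cU(100)$, supported in $(\sigma,7]$, such that
$$
|U^*_{12}(i\om)|\ge e^{V/4}\eta\quad\text{for some }\om\text{ with }|\om-2\xi|\le\xi/10.
$$
Both layers satisfy $\|w\|_{L_\iy}\le C\xi^{-1/2}$ and $\|w'\|_{L_\iy}\le C$.
\end{lem}

\begin{proof}
{\bf Step 1. A model potential.} Put $x_0:=V^{-2}$ and $\de_1:=-V/4$. For a real potential $p=\kappa$ supported in $[x_0,1]$, let $u_0,v_0,a_0,b_0$ be the objects of Proposition~\ref{prop:ZS} with $n=3$. Define
$$
h_\de(x):=e^{-\de(x-x_0)}\frac{u_0(x,\de)}{u_0(x_0,\de)},\qquad z(\de):=-\frac{v_0(x_0,\de)}{u_0(x_0,\de)}.
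$$
First take $\kappa=V$ on $[x_0,1]$. On this interval, with $t=V(1-x)$, the vector $(u_0,v_0)$ is proportional to
$$
e^t(1,-1)+e^{-t}(1,1)\ \text{ for }\de=0,\qquad e^{5t/4}(1,-2)+e^{-5t/4}(4,2)\ \text{ for }\de=\de_1.
$$
So \textit{both} $h_0$ and $h_{\de_1}$ equal $e^{-V(x-x_0)}+O(e^{-V})$ on $[x_0,1]$. For $x\ge1$, we have $h_\de(x)=h_\de(1)e^{-4\de(x-1)}$, which is $O(e^{-2V/5})$ on $[1,8/5]$ for these two values of $\de$. Differentiation multiplies the remainders by $O(V)$. Hence, for large $V$,
\begin{equation} \label{model}
\|h_{\de_1}-h_0\|_{W_2^1(x_0,8/5)}<e^{-V/3},\qquad|z(0)-1|+|z(\de_1)-2|<1/V.
\end{equation}
These quantities depend continuously on $\kappa\in L_2$. We fix a real $\kappa\in C_0^\iy(x_0,1)$ that satisfies \eqref{model}.

{\bf Step 2. The link.} Put
$$
b(k):=(k/\xi)^4\bigl(b_0(k-i\xi)+b_0(k+i\xi)\bigr)U_{22}(k)^2.
$$
This is the Laplace transform of a real smooth function supported in $[6x_0-2\sigma,6+2\sigma]$. Since $b_0$ decays rapidly on $i\R$, Lemma~\ref{lem:link} applies for large $\xi$, with $\Lambda$ depending only on $V$ and with $\|b/k\|_{(0)}\le C/\xi$. This gives the required bounds for the layers. Using \eqref{peak} and $|U_{12}(-i\om)|=|U_{12}(i\om)|$, we also get
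\begin{equation} \label{small}
\|\tilde w\|_{L_2}\le C/\xi,\qquad\|\tilde w_{12}\|_{L_2}\le C\eta/\xi.
\end{equation}

Suppose that the lemma fails for the given $V$. Then there is a sequence of triples $(U,\xi,\eta)$ with $\xi\to\iy$ and $\eta\to0$ for which neither this link nor the trivial one works:
\begin{equation} \label{contra}
|U_{12}(i\om)|<e^{V/4}\eta,\qquad|U^*_{12}(i\om)|<e^{V/4}\eta\qquad\text{for }|\om-2\xi|\le\xi/10.
\end{equation}
We omit the index of the sequence and pass to subsequences freely.

By \eqref{peak} and the Phragm\'en-Lindel\"of principle, the following limit exists locally uniformly:
$$
l(\de):=\lim\eta^{-1}U_{12}(-i\xi-\de)U_{22}(i\xi+\de),\qquad|l(\de)|\le C_s(1+\sigma|\de|)^se^{2\sigma|\re\de|}.
$$
Here $C_s$ depends only on $s$, and $|l(0)|=1$. Cauchy's estimate gives
\begin{equation} \label{lconst}
|l(\de_1)-l(0)|\le C_sV^{-2}.
\end{equation}

By unitarity, $U_{22}(k)U_{22}(-k)=1-U_{12}(k)U_{12}(-k)$, and this tends to $1$ at $k=i\xi+\de$. Formula \eqref{outer} and dominated convergence give $a(i\xi+\de)\to a_0(\de)$ for $\de\in\Pi$. Thus \eqref{tR} implies, for $\de\in\Pi$,
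\begin{equation} \label{limR}
\begin{gathered}
\tilde R(i\xi+\de)\to\diag(0,b_0/a_0),\qquad\eta^{-1}\tilde R_{12}(i\xi+\de)\to lb_0/a_0,\\
\eta^{-1}\tilde R(i\nu\xi+\de)\ \text{has off-diagonal entries tending to }0,\qquad\tilde R(i\nu\xi+\de)\to0,\qquad\nu=\tfrac12,2.
\end{gathered}
\end{equation}
The second line uses the rapid decay of $b_0$ and the polynomial bound \eqref{peak}.

{\bf Step 3. Averaging.} For the layer $\tilde W$, write $y=u+v$ and $y'=-kN_0(u-v)$. Then
$$
u'=-kN_0u-\tfrac k2\tilde w(u+v),\qquad v'=kN_0v+\tfrac k2\tilde w(u+v),
$$
with $(u,v)=(e^{-kN_0x},0)$ at $x=7$ and $(u,v)=(\tilde A,\tilde B)$ at $x=0$. By \eqref{small}, for integer $j$ we may define the weak limits in $L_2(0,7)$
$$
p_j:=\lim\tfrac{i\xi}2\,\tilde w\,e^{-ij\xi x},\qquad g_j:=\lim\tfrac{i\xi}{2\eta}\,\tilde w_{12}\,e^{-ij\xi x}.
$$
The matrices $p_j$ are diagonal, $p_{-j}=-\overline{p_j}$, and $g_{-j}=-\overline{g_j}$. For fixed $k\in i\R$, we have $\tilde R(k)=O(\xi^{-4})$. So \eqref{born} and \eqref{small} give $p_0=0$.

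Put $k=i\nu\xi+\de$ with $\nu\in\{\frac12,1,2\}$. Multiply $u$ by $e^{i\nu\xi N_0x}$ and $v$ by $e^{-i\nu\xi N_0x}$. The coefficients of the resulting linear system converge weakly in $L_2$, so its solutions converge uniformly. In the limit, the $j$-th component satisfies \eqref{ZS} with $n=n_j$ and $p=\nu(p_{2\nu n_j})_{jj}$. By \eqref{limR} and Proposition~\ref{prop:ZS}, all these potentials vanish, except the one for $\nu=1$, $j=2$, which equals $\kappa$.

Now take the second column of the solution and divide its first components by $\eta$. The coefficients of this rescaled system also converge weakly. The limits $u_1,v_1$ of the first components vanish at $x=7$ and satisfy
\begin{equation} \label{driven}
u_1'=-\de u_1-\nu(g_{2\nu}u_2+g_{-4\nu}v_2),\qquad v_1'=\de v_1+\nu(g_{4\nu}u_2+g_{-2\nu}v_2).
\end{equation}
Here $(u_2,v_2)=(u_0,v_0)$ for $\nu=1$, and $(u_2,v_2)=(e^{-3\de x},0)$ otherwise. We use \eqref{driven} three times, together with $\tilde B_{12}=\tilde R_{11}\tilde A_{12}+\tilde R_{12}\tilde A_{22}$.

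For $\nu=\frac12$, relations \eqref{limR} give $v_1(0)=0$. Hence $\hat g_2(4\de)=0$ for $\de\in\Pi$, and $g_{\pm2}=0$.

For $\nu=1$, they give $v_1(0)=lb_0$. With $g:=g_4$, this means that
\begin{equation} \label{ident}
\int_0^7g(x)e^{-\de x}u_0(x,\de)\,dx=-b_0(\de)l(\de).
\end{equation}
Both sides are entire, so \eqref{ident} holds for all $\de\in\mathbb C$.

For $\nu=2$, we get $\eta^{-1}\tilde A_{12}(2i\xi+\de)\to2\hat g(2\de)$. By \eqref{link}, $\tilde A_{11}U^*_{12}+\tilde A_{12}U^*_{22}=U_{12}A_{22}$. At $k=2i\xi+\de$ with $\de\in i\R$, the quantities $\|A\|$, $\|\tilde A\|$, and $|U^*_{22}|$ tend to $1$. So \eqref{contra} yields
\begin{equation} \label{ghat}
\sup_{i\R}|\hat g|\le e^{V/4}.
\end{equation}

{\bf Step 4. Contradiction.} We first locate the support of $g$. Recall that $u_0=a_0e^{-3\de x}$ for $x\le x_0$ and $u_0=e^{-3\de x}$ for $x\ge1$.

As $\de\to+\iy$, we have $u_0=O(e^{-3\de x})$, $b_0l=O(e^{-4\de x_0})$, and $|a_0|\ge1$. So \eqref{ident} gives $\int_0^{x_0}ge^{-4\de x}dx=O(e^{-4\de x_0})$, whence $g=0$ on $(0,x_0)$.

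As $\de\to-\iy$, we have $e^{-\de x}u_0=O(e^{6|\de|})$ for $x\le1$, and $b_0l=O(e^{(6+3\sigma)|\de|})$. So $\int_1^7ge^{-4\de x}dx=O(e^{(6+3\sigma)|\de|})$, whence $g=0$ on $(8/5,7)$.

Since $v_0(x_0,\de)=e^{3\de x_0}b_0(\de)$, identity \eqref{ident} becomes $\int gh_\de\,dx=e^{-2\de x_0}z(\de)l(\de)$. By \eqref{model} and \eqref{lconst}, for large $V$,
$$
\Bigl|\int_{x_0}^{8/5}g\,(h_{\de_1}-h_0)\,dx\Bigr|\ge\frac12.
$$
On the other hand, $h_{\de_1}-h_0$ extends to the line with a comparable $W_2^1$-norm, which controls the $L_1$-norm of its Fourier transform. By \eqref{model} and \eqref{ghat}, the same integral is at most $Ce^{V/4-V/3}$ with an absolute constant $C$. This is impossible for large $V$.
\end{proof}

The second kind of link transfers the signal to low frequencies. Denote by $\tau(U)$ the coefficient of $k^3$ in the Taylor series of $U_{12}$ at zero.

\begin{lem} \label{lem:conv}
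For every $\eta_0\in(0,1/2)$, there exist $\sigma_0,c,C>0$ with the following property. Let $U\in\cU(\sigma)$ with $\sigma\le\sigma_0$, let $\xi$ be the least positive number such that $|U_{12}(i\xi)|=\eta_0$, and let $0<\eta\le\xi^{-10}$. Then there is a link from $U$ to some $U^*\in\cU(100)$, supported in $(\sigma,7]$, such that $|\tau(U^*)|\ge c\eta^2\xi^{-4}$. Both layers satisfy $\|w\|_{L_\iy}\le C\eta^{1/2}$ and $\|w'\|_{L_\iy}\le C$.
\end{lem}

\begin{proof}
By Bernstein's inequality, $U$ is Lipschitz on $i\R$ with the constant $\sigma$. In particular, $\xi\ge\eta_0/\sigma$ is large. Fix a real nonzero $\chi\in C_0^\iy(1/2,1)$. For a unimodular number $\vartheta$, put
$$
b(k):=\eta(k/\xi)^4\bigl(\hat\chi(4k-4i\xi)+\hat\chi(4k+4i\xi)+\vartheta\hat\chi(6k-4i\xi)+\bar\vartheta\hat\chi(6k+4i\xi)\bigr).
$$
Lemma~\ref{lem:link} gives a link with the required bounds and with $\|\tilde w'\|_{L_2}\le C\eta$. Note that $B$ and $\tilde B$ are $O(k^4)$ at zero.

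Consider either of the two layers. Put $\beta_p:=\int t^pw\,dt$ and $J:=\iint_{x<t}(t-x)w(x)N_0w(t)\,dt\,dx$. Expanding \eqref{volt} and \eqref{AB} at $k=0$, we find
\begin{align*}
B_{ij}&=-\tfrac k2\bigl(\beta_0-k(n_i+n_j)\beta_1+\tfrac12k^2(n_i+n_j)^2\beta_2+k^2J\bigr)_{ij}+O(k^4),\\
(A-I)_{ij}&=\tfrac k2\bigl(\beta_0+k(n_i-n_j)\beta_1+\tfrac12k^2(n_i-n_j)^2\beta_2+k^2J\bigr)_{ij}+O(k^4).
\end{align*}
Hence $\beta_0=\beta_1=0$, $A=I+O(k^3)$, and $A_{12}=\frac38J_{12}k^3+O(k^4)$. Since $A$ is diagonal and $U^*=\tilde A^{-1}UA$, we get
\begin{equation} \label{tau}
\tau(U^*)-\tau(U)=-\tfrac38\tilde J_{12}.
\end{equation}
The function $\mu(x):=\int_0^x\tilde w\,dt$ has compact support, and integration by parts gives $\tilde J=-\int\mu N_0\mu\,dx$.

We approximate $\hat\mu_{ij}(i\om)$ by
$$
\rho_{ij}(\om):=\frac{2(n_i+n_j)}{\om^2}\bigl(b\,\overline{U_{i2}U_{j2}}\bigr)\Bigl(\frac{i\om}{n_i+n_j}\Bigr).
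$$
For $|\om|\le1/\eta$, formula \eqref{born} gives $\hat\mu_{ij}=\rho_{ij}/a+O(\eta^2)$, where $a$ is taken at the same point as $b$. Moreover, $|\rho|\le C\eta$ and $\|1/a-1\|_{(0)}\le\|\log a\|_{(0)}\le C\eta^2$. On the set $|\om|>1/\eta$, both $\hat\mu$ and $\rho$ have $L_2$-norms $O(\eta^3)$. So $\|\hat\mu-\rho\|_{L_2}\le C\eta^{3/2}$, while $\|\rho\|_{L_2}\le C\eta$. By Plancherel's formula,
$$
\tilde J_{12}=-\frac1{2\pi}\int_\R(\bar\rho_{11}\rho_{12}+3\bar\rho_{12}\rho_{22})\,d\om+O(\eta^{5/2}).
$$

The function $\rho_{11}$ decays rapidly away from $|\om|=4\xi/3$ and $2\xi$. For $\rho_{12}$, the peaks are at $8\xi/3$ and $4\xi$, and for $\rho_{22}$ they are at $4\xi$ and $6\xi$. The only coincidence is at $|\om|=4\xi$. Since $\eta^{1/2}\le\xi^{-5}$, we obtain
$$
\tilde J_{12}=-\eta^2\xi^{-4}\Bigl(c_\chi\re\bigl(\vartheta\,U_{12}(i\xi)U_{22}(i\xi)\overline{U_{22}(2i\xi/3)}^{\,2}\bigr)+O(\sigma+\xi^{-1})\Bigr),
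$$
where $c_\chi>0$ depends only on $\chi$. By the minimality of $\xi$, we have $|U_{22}|\ge1/2$ on $[0,i\xi]$. For a suitable $\vartheta$ and small $\sigma_0$, this gives $|\tilde J_{12}|\ge c\eta^2\xi^{-4}$. By \eqref{tau}, either the constructed link or the trivial one has the required property.
\end{proof}

Now we combine many links of the first kind with one of the second.

\begin{lem} \label{lem:stage}
For every $\theta\in(0,1/40]$, there exists $\eps(\theta)\in(0,1)$ with the following property. If $\eps\le\eps(\theta)$, $U\in\cU(\eps)$, and $|\tau(U)|\ge\eps^{50/\theta}$, then there is a link from $U$ to some $U^*\in\cU(\eps^\theta)$, supported in $(\eps,\eps^\theta)$, such that $|\tau(U^*)|\ge\eps^{25}$. Both layers satisfy
$$
\|w\|_{C^{1-20\theta}}\le\eps^\theta,\qquad\|w'\|_{L_\iy}\le\eps^{-1}.
$$
\end{lem}

\begin{proof}
Put $q:=50/\theta+1$ and $s:=q/\theta$. Choose $V$ so large that Lemma~\ref{lem:amp} applies and the number $K:=100V^3$ satisfies
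\begin{equation} \label{VK}
4qV^{-1}\log K\le\theta/3.
\end{equation}
Let $\eta_0$ be given by Lemma~\ref{lem:amp}. All constants below depend only on $\theta$, and $\eps$ is sufficiently small.

{\bf Step 1. The initial signal.} Let $\Omega:=\eps^{-1/2}$, and fix an integer $D\ge2q+2$. For $|k|\le2\Omega$, Cauchy's estimates show that $U_{12}$ differs from its Taylor polynomial of degree $D$ by $O(\eps^{D/2})$. All norms on polynomials of degree $D$ are equivalent. So the maximum modulus of this polynomial on $[i\Omega,2i\Omega]$ is at least $c|\tau(U)|\Omega^3$. Hence $|U_{12}(i\om_0)|\ge\eps^q$ for some $\om_0\in[\Omega,2\Omega]$.

{\bf Step 2. Amplification.} Put $U_0:=U$ and $\sigma_j:=K^j\eps^{2\theta}$. Suppose that we have $U_j\in\cU(\sigma_j)$ and $\om_j\ge\Omega$ such that
$$
|(U_j)_{12}(i\om_j)|\ge e^{jV/4}\eps^q.
$$
The left-hand side does not exceed $1$, so \eqref{VK} gives $K^j\le\eps^{-\theta/3}$.

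Let $\om_j^*$ be a point of maximum of $|(U_j)_{12}(i\om)|(1+\sigma_j|\om-\om_j|)^{-s}$ on $\R$, and put $\eta:=|(U_j)_{12}(i\om_j^*)|$. Then $\eta\ge e^{jV/4}\eps^q$. By the triangle inequality,
$$
|(U_j)_{12}(i\om)|\le\eta(1+\sigma_j|\om-\om_j^*|)^s,\quad\om\in\R.
$$
Also $|\om_j^*-\om_j|\le\sigma_j^{-1}\eps^{-q/s}\le\eps^{-3\theta}$, which is much smaller than $\Omega$.

If $\eta>\eta_0$, we stop. Otherwise, we apply Lemma~\ref{lem:amp} at the length scale $\ell:=V^3\sigma_j$, that is, to the function $U_j(k/\ell)$ with $\xi:=\ell\om_j^*\ge\eps^{-2/5}$. We obtain a link, supported in $(\sigma_j,\sigma_{j+1})$, from $U_j$ to some $U_{j+1}\in\cU(\sigma_{j+1})$. We also obtain a frequency $\om_{j+1}\in[\om_j,3\om_j]$ for which the induction hypothesis holds. By interpolation, the $C^{1-20\theta}$-norms of the new layers are at most $C\ell^{-1}\xi^{-10\theta}\le C\eps^{2\theta}$.

The process stops at some index $j$ with $3^j\le K^j\le\eps^{-\theta/3}$. Then $\sigma_j\le\eps^{5\theta/3}$. Since $(U_j)_{12}(0)=0$, there is a least $\om>0$ with $|(U_j)_{12}(i\om)|=\eta_0$, and $\om\le\om_j^*\le\eps^{-1}$.

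{\bf Step 3. Conversion.} Apply Lemma~\ref{lem:conv} to $U_j(k/\ell)$ with $\ell:=\eps^\theta/100$, $\xi:=\ell\om$, and $\eta:=\eps^{10}$. This is allowed, because $\sigma_j/\ell\le100\eps^{2\theta/3}$ and $\xi\le\eps^{-1}$. We get a link, supported in $(\sigma_j,\eps^\theta)$, to some $U^*\in\cU(\eps^\theta)$ with
$$
|\tau(U^*)|\ge c\ell^3\eps^{20}(\ell\om)^{-4}\ge\eps^{25}.
$$
Its layers have $C^{1-20\theta}$-norms at most $C\ell^{-1}\eta^{10\theta}\le C\eps^{2\theta}$.

All the constructed links have disjoint supports, and their Lipschitz constants are $O(\eps^{-2\theta})$. Their composition is the required link.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\theta_0\le1/40$ and $\eps_0\le\eps(\theta_0)$. For $j\ge1$, put $\theta_j:=\theta_{j-1}/2$ if $\eps_{j-1}\le\eps(\theta_{j-1}/2)$, and $\theta_j:=\theta_{j-1}$ otherwise. Put $\eps_j:=\eps_{j-1}^{1/\theta_j}$. Then $\eps_j\to0$, $\theta_j\to0$, and
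$$
\eps_j\le\eps(\theta_j),\qquad\eps_{j+1}^{25}\ge\eps_j^{50/\theta_j}.
$$

For a positive integer $p$, consider
$$
U_p(k):=\begin{pmatrix}\cosh k\eps_p&\sinh k\eps_p\\\sinh k\eps_p&\cosh k\eps_p\end{pmatrix}\in\cU(\eps_p),\qquad\tau(U_p)=\eps_p^3/6.
$$
Starting from $U_p$, apply Lemma~\ref{lem:stage} with $(\eps,\theta)=(\eps_j,\theta_j)$ for $j=p,p-1,\dots,1$. We obtain a link $(W_p,\tilde W_p)$, supported in $(0,\eps_0)$, from $U_p$ to some $U_p^*\in\cU(\eps_0)$ with $|\tau(U_p^*)|\ge\eps_1^{25}$.

On $[\eps_j,\eps_{j-1}]$, the functions $w_p$ and $\tilde w_p$ vanish at the endpoints. There they have $C^{1-20\theta_j}$-norms at most $\eps_{j-1}$ and Lipschitz constants at most $1/\eps_j$. So, uniformly in $p$, they are bounded in $C^\al$ for every $\al<1$ and in the Lipschitz class on every $[\de,\iy)$. Their $C^{1-20\theta_0}$-norms are $O(\eps_0)$.

Along a subsequence, $W_p\to W$ and $\tilde W_p\to\tilde W$ uniformly, and $U_p^*\to U^*$ locally uniformly. The limits are layers that satisfy (b) and (c). The weight $W$ is diagonal, and $\tau(U^*)\ne0$. Since $U_p\to I$, passing to the limit in \eqref{link} gives
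$$
\tilde AU^*=A,\qquad\tilde BU^*=B.
$$
Thus $\tilde B\tilde A^{-1}=BA^{-1}$. By \eqref{MR}, the Weyl matrices of $W$ and $\tilde W$ coincide.

If $\tilde W$ were diagonal, then $U^*=\tilde A^{-1}A$ would be diagonal too, which contradicts $\tau(U^*)\ne0$. This proves (a). The last assertion of the theorem follows by taking $\theta_0$ and $\eps_0$ small.
\end{proof}

\end{document}
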